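\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\backslash}
\newcommand{\bms}{\mathsf m}
\newcommand{\tm}{\tilde{\mathsf m}}
\newcommand{\opp}{\mathrm i}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Finite Bowen-Margulis-Sullivan measures]{A short proof of the Fr\k{a}czyk-Lee theorem on finite Bowen-Margulis-Sullivan measures}
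\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czyk and Lee proved that a Zariski dense discrete subgroup of a semisimple real algebraic group with a finite Bowen-Margulis-Sullivan measure is, up to commensurability, the product of a lattice and of discrete subgroups of rank one factors. We give a short, self-contained proof of this theorem, without leafwise measures or the high entropy method. We disintegrate a conformal measure along the rank one fibers of the flag variety, and show by Hopf's argument that the conditional measures are fixed by projectivities. The only input from ergodic theory is Birkhoff's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple real algebraic group, that is, the identity component of the group of real points of a semisimple algebraic group over $\R$. Let $\Ga<G$ be a Zariski dense discrete subgroup. In rank one, many subgroups of infinite covolume behave dynamically like lattices. In higher rank, the natural ways of asking for such behavior tend to force $\Ga$ to be a lattice. This paper gives an elementary proof of one result of this kind.

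\subsection*{Convex cocompactness in higher rank}
Kleiner-Leeb \cite{KL} and Quint \cite{Q2} studied two different extensions of convex cocompactness to higher rank. The first asks for a cocompact action on a convex subset of the symmetric space. The second asks that the periodic orbits of the Weyl chamber flow stay in a compact set. In both cases, the Zariski dense examples all come from uniform lattices and from rank one groups.

\subsection*{Finite Bowen-Margulis-Sullivan measures}
A pair of $\Ga$-conformal measures on the flag variety of $G$, in the sense of Sullivan \cite{Sul} and Quint \cite{Q1}, determines a measure on $\Ga\ba G$ that is invariant under a maximal split torus. It is called a \emph{Bowen-Margulis-Sullivan} (BMS) measure. We use the definition in \cite[Sec.~2]{FL}, recalled in \eqref{eq.bms} below. Fr\k{a}czyk and Lee showed that the rigidity above persists when compactness is weakened to finiteness of such a measure.

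\begin{thm}[Fr\k{a}czyk-Lee \cite{FL}]\label{thm.main}
Suppose that $G$ has no compact factors and that some BMS measure on $\Ga\ba G$ is finite. Then $G$ is an almost direct product $G_0G_1\cdots G_q$ of connected normal subgroups, and there are Zariski dense discrete subgroups $\Ga_i<G_i$ such that:
\begin{enumerate}
\item $\Ga$ and $\Ga_0\Ga_1\cdots\Ga_q$ are commensurable;
\item $\Ga_0$ is a lattice in $G_0$;
\item for $1\le i\le q$, the group $G_i$ is simple of rank one and $\Ga_i\ba G_i$ carries a finite BMS measure.
\end{enumerate}
\end{thm}

\begin{cor}[\cite{FL}]\label{cor.main}
If no simple factor of $G$ has rank one, then every finite BMS measure on $\Ga\ba G$ is a Haar measure. In particular, such a measure exists only when $\Ga$ is a lattice.
\end{cor}

\begin{rmk}
When $G$ has compact factors, the theorem applies after dividing them out, as is done in \cite{FL}. This step is necessary. The graph of an injective homomorphism from a Schottky subgroup of $\mathrm{PSL}_2(\R)$ to $\mathrm{SO}(3)$ has a finite BMS measure, but it is not a lattice and it meets both factors trivially. Corollary \ref{cor.main} holds with or without compact factors.
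\end{rmk}

The proof in \cite{FL}, the only one we know of, applies the high entropy method of Einsiedler, Katok and Lindenstrauss \cite{EK,EKL}. It needs the theory of leafwise measures and their product structure \cite{EL}, an ergodicity theorem from \cite{BLLO}, Benoist's results on limit sets \cite{Ben}, and a lemma on commutators of root groups. We use none of these. Apart from the standard structure theory of $G$, our tools are the disintegration of a probability measure and the theorems of Lusin and Birkhoff.

\subsection*{Idea of the proof}
Take $G=\mathrm{PSL}_3(\R)$. A conformal measure $\nu$ lives on the space of pairs consisting of a projective line and a point on it. Conditioning on the line, we get a measure on almost every line. If the BMS measure is finite, Hopf's argument for a singular diagonal element shows that central projection from a typical point carries the measure on one typical line to the measure on another, up to an explicit density.

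Now project from one point, and project back from a second point. The result is a projective transformation of the first line which fixes its measure, again up to that density. Since $\Ga$ is Zariski dense, these transformations generate a dense subgroup, so the measure on the line is rotation invariant. The same holds with points and lines exchanged, and hence $\nu$ is $\mathrm{SO}(3)$-invariant. It follows at once that the BMS measure is Haar.

In general there is one such fibration for each simple root $\al$. The argument works whenever $\al$ has a neighbor in the Dynkin diagram. If $\al$ has no neighbor, it belongs to a rank one factor, and Hopf's argument splits that factor off from $\nu$.

\subsection*{Relation to earlier work}
From \cite{FL} we keep the goal of showing that the measure is Haar, the idea of splitting $\nu$ over the factors of $G$, and the normalizer argument in Lemma \ref{lem.split}. Lemma \ref{lem.hopf} is a form of Hopf's argument. Its proof follows the idea behind the product lemma of Einsiedler-Katok \cite{EK} and Lindenstrauss \cite{Lin}; see \cite[Sec.~8]{EL}. The projectivities take over the role that commutators play in the high entropy method.

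Bader, Caprace and L\'ecureux \cite{BCL} used projectivities together with Hopf's argument to prove ergodicity of the singular Cartan flow of an $\widetilde A_2$-building. Kleiner and Leeb \cite{KL} analyzed limit sets through the rank one spaces attached to walls. Holonomy invariance of fiber measures is also the theme of the invariance principle \cite{AV}, and our use of Zariski density in Lemma \ref{lem.proj} is in the spirit of Benoist's work on cross ratios \cite{Ben2}. No result of these papers is needed below.

\subsection*{Outline of the paper}
Section \ref{sec.prelim} sets up notation and proves the algebraic lemmas. Section \ref{sec.erg} determines the conformal measures behind a finite BMS measure (Proposition \ref{prop.product}). Section \ref{sec.proof} deduces the theorem.

\section{Preliminaries}\label{sec.prelim}

We refer to \cite[Ch.~VI--VII]{Kn} and \cite{BT} for the structure theory. Fix an Iwasawa decomposition $G=KAN$. Let $\mathfrak a=\Lie A$, let $M$ be the centralizer of $A$ in $K$, and let $N^-$ be the unipotent subgroup opposite to $N$. Put
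\[
P=MAN,\qquad P^-=MAN^-,\qquad \F=G/P=K/M.
\]
(Our $P$ and $P^-$ are the groups $P^-$ and $P^+$ of \cite{FL}.) Let $w_0\in K$ represent the longest element of the Weyl group, and let $\opp=-\Ad(w_0)$ on $\mathfrak a$. For $g\in G$ write $g^+=gP$ and $g^-=gw_0P$. Thus $g^-=h^-$ if and only if $h\in gP^-$.

The map $g\mapsto(g^+,g^-)$ identifies $G/MA$ with the Zariski open set $\F^{(2)}\subset\F\times\F$ of \emph{opposite} pairs. For each $g$, the maps $n^-\mapsto(gn^-)^+$ and $n\mapsto(gn)^-$ are isomorphisms of varieties from $N^-$ and $N$ onto the Zariski open sets of points opposite to $g^-$ and to $g^+$, respectively.

\subsection*{Conformal measures}
The Iwasawa cocycle $\sigma:G\times\F\to\mathfrak a$ is defined by $gk\in K\exp(\sigma(g,kP))N$ for $k\in K$. Let $\psi\in\mathfrak a^*$. A probability measure $\nu$ on $\F$ is \emph{$(\Ga,\psi)$-conformal} if $d\ga_*\nu/d\nu=e^{-\psi(\sigma(\ga^{-1},\cdot))}$ for all $\ga\in\Ga$. Equivalently,
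\begin{equation}\label{eq.conf}
\ga_*\big(e^{-\psi(\sigma(\ga,\cdot))}\nu\big)=\nu\qquad\text{for all }\ga\in\Ga.
\end{equation}
For $g\in G$ and $\lambda\in\Prob(\F)$, let $g\star\lambda$ be the probability measure proportional to $g_*(e^{-\psi(\sigma(g,\cdot))}\lambda)$. By the cocycle identity, $\star$ is a continuous action of $G$ on the compact metrizable space $\Prob(\F)$. For $k\in K$ we have $k\star\lambda=k_*\lambda$.

\subsection*{Bowen-Margulis-Sullivan measures}
Let $\nu$ be $(\Ga,\psi)$-conformal and let $\nu'$ be $(\Ga,\psi\circ\opp)$-conformal. The Gromov product $\mathcal G(g^+,g^-)=\sigma(g,e^+)+\opp\,\sigma(g,e^-)$ is a continuous $K$-invariant function on $\F^{(2)}$. Define a Radon measure $\tm$ on $G$ by
\begin{equation}\label{eq.bms}
\int f\,d\tm=\int_{\F^{(2)}}\Big(\int_{MA}f(gz)\,dz\Big)e^{\psi(\mathcal G(g^+,g^-))}\,d\nu(g^+)\,d\nu'(g^-),
\end{equation}
where $dz$ is a Haar measure. It is left $\Ga$-invariant and right $MA$-invariant. The induced measure $\bms$ on $\Ga\ba G$ is the \emph{BMS measure} of $(\nu,\nu')$. Its right translate by $w_0$ is the BMS measure of $(\nu',\nu)$, so finiteness is symmetric in $\nu$ and $\nu'$.

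\subsection*{Zariski density}
We use Zariski density through two standard facts.

\begin{lem}\label{lem.dense}
The support of a conformal measure contains a non-empty set $\La$ whose non-empty relatively open subsets are all Zariski dense in $\F$. In particular, every non-empty Zariski open subset of $\F$ has positive measure, and $\bms\ne0$.
\end{lem}
\begin{proof}
Let $\La$ be a minimal non-empty closed $\Ga$-invariant subset of the support. Its Zariski closure is invariant under $\Ga$, hence under $G$, so it is $\F$. If $O\subset\La$ is non-empty and relatively open, then finitely many $\Ga$-translates of $O$ cover $\La$, by minimality and compactness. Since $\F$ is irreducible, $O$ is Zariski dense.
\end{proof}

\begin{lem}\label{lem.normal}
The identity component of a closed Zariski dense subgroup $S<G$ is normal in $G$. If $G$ is simple, then $S$ is discrete or equal to $G$.
\end{lem}
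\begin{proof}
The normalizer of $\Lie S$ is Zariski closed and contains $S$.
\end{proof}

\subsection*{The fibration attached to a simple root}
Let $\al$ be a simple restricted root, and let $L$ be the centralizer of $\ker\al$ in $G$. Let $V<N$ and $V^-<N^-$ be the subgroups corresponding to the roots that are not proportional to $\al$. Then $Q=Q_\al=LV$ and $Q^-=LV^-$ are opposite parabolic subgroups containing $P$ and $P^-$. The set $Q^-Q=V^-LV$ is Zariski open in $G$. On it, the map $\ell(v^-lv)=l$ is regular and satisfies
\[
\ell(q^-gq)=\ell(q^-)\ell(g)\ell(q)\qquad(q^-\in Q^-,\ g\in Q^-Q,\ q\in Q).
\]

The reductive Lie algebra $\mathfrak l=\Lie L$ has exactly one non-compact simple ideal $\mathfrak h$, which contains the root spaces $\mathfrak g_{\pm\al}$. Let $H$ be the connected normal subgroup of $L$ with Lie algebra $\mathfrak h$, and let $Z$ be its centralizer in $L$. Then
\[
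\mathfrak l=\mathfrak h\oplus\Lie Z,\qquad \exp(\ker\al)\subset Z\subset MA,
\]
and $K\cap H$ acts transitively on the fiber $Q/P$ of the projection $\pr:\F\to G/Q$.

If $z\in Z$, $v\in V$ and $k\in K\cap H$, then $zvk=kz(k^{-1}vk)\in kzN$. So $zv$ fixes $kP$, and $\sigma(zv,kP)$ does not depend on $k$. Hence
\begin{equation}\label{eq.trivial}
\text{$Z$ and $V$ act trivially on $\Prob(Q/P)$ under $\star$.}
\end{equation}

\subsection*{Projectivities}
On the Zariski open set $\Om=\{(n,n^-)\in N\times N^-:n^{-1}n^-\in Q^-Q\}$, define a regular map $c:\Om\to L$ by
\[
c(n,n^-)=\ell(n)\,\ell(n^{-1}n^-)\,\ell(n^-)^{-1}.
\]
For $\mathrm{PSL}_3(\R)$, the elements $c(n,n^-)$ act on $Q/P$ as the double projections described in the introduction. The next lemma is where higher rank enters.

\begin{lem}\label{lem.proj}
Suppose that $\al$ is a root of a simple factor of rank at least two. Let $E\subset\Om$ be a non-empty set whose non-empty relatively open subsets are all Zariski dense in $\Om$. If a closed subgroup $S<L$ contains $Z$ and $c(E)$, then it contains $H$.
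\end{lem}
\begin{proof}
Choose a simple root $\beta$ adjacent to $\al$. Its coroot $h_\beta\in\mathfrak a$ satisfies $\al(h_\beta)\ne0$. There is a homomorphism $\mathrm{SL}_2(\R)\to G$ that sends the upper and lower unipotent subgroups into $V$ and $V^-$, and sends $\operatorname{diag}(e^t,e^{-t})$ to $\exp(th_\beta)$. Apply it to the identity
\[
\begin{pmatrix}1&e^t-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
=
\begin{pmatrix}1&0\\e^{-t}&1\end{pmatrix}
\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}
\begin{pmatrix}1&1-e^{-t}\\0&1\end{pmatrix}.
\]
We obtain $v\in V$ and $v^-\in V^-$ with $c(v,v^-)=\ell(v^{-1}v^-)=\exp(th_\beta)$. Conjugating $v$ and $v^-$ by $L$ gives
\begin{equation}\label{eq.image}
l\exp(th_\beta)l^{-1}\in c(\Om)\qquad\text{for all }l\in L,\ t\in\R.
\end{equation}

Write $\Lie S=\mathfrak s\oplus\Lie Z$ with $\mathfrak s=\mathfrak h\cap\Lie S$. Suppose that $\mathfrak s=0$. Then $Z$ is open in $S$, so the regular map $x\mapsto\Ad(c(x))|_{\mathfrak h}$ is locally constant on $E$, and therefore constant on $\Om$. This contradicts \eqref{eq.image}, since $\exp(th_\beta)$ acts on $\mathfrak g_\al$ by $e^{t\al(h_\beta)}$. Thus $\mathfrak s\ne0$.

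The subspace $\mathfrak s$ is invariant under $\Ad(c(E))$, hence under $\Ad(c(\Om))$ by Zariski density. By \eqref{eq.image}, it is normalized by the span of $\Ad(L)h_\beta$. This span is an ideal of $\mathfrak l$ that does not commute with the simple ideal $\mathfrak h$, so it contains $\mathfrak h$. Thus $\mathfrak s$ is a non-zero ideal of $\mathfrak h$, and $\mathfrak s=\mathfrak h$.
\end{proof}

\section{Conditional measures of finite BMS measures}\label{sec.erg}

In this section $G=G_1\times\cdots\times G_r$ is a product of non-compact simple groups with trivial center. We write $\pi_i:G\to G_i$ for the projections, $K_i=K\cap G_i$, and $\F=\F_1\times\cdots\times\F_r$. We assume that the BMS measure $\bms$ of $(\nu,\nu')$ is finite, and we scale $dz$ so that it has mass one.

\begin{prop}\label{prop.product}
We have $\nu=\nu_1\otimes\cdots\otimes\nu_r$ and $\nu'=\nu'_1\otimes\cdots\otimes\nu'_r$ with $\nu_i,\nu'_i\in\Prob(\F_i)$. If $G_i$ has rank at least two, then $\nu_i$ and $\nu'_i$ are $K_i$-invariant.
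\end{prop}

\subsection*{Hopf's argument along a wall}
Fix a simple root $\al$, with the notation of Section \ref{sec.prelim}. Let $\bar\nu=\pr_*\nu$, and disintegrate
\[
\nu=\int_{G/Q}\nu_y\,d\bar\nu(y),\qquad \nu_y\in\Prob(\pr^{-1}(y)).
\]
For $\ga\in\Ga$, equation \eqref{eq.conf} writes $\nu$ as an average, with positive weights, of the measures $\ga\star\nu_y\in\Prob(\pr^{-1}(\ga y))$. By uniqueness of disintegration, $\ga\star\nu_y=\nu_{\ga y}$ for $\bar\nu$-a.e.\ $y$. As $\Ga$ is countable and preserves the class of $\bar\nu$, this holds for all $\ga$ on a $\Ga$-invariant conull Borel set $B\subset G/Q$. On the $\tm$-conull set $G_B=\{g\in G:gQ\in B\}$, define the Borel map
\[
F(g)=g^{-1}\star\nu_{gQ}\in\Prob(Q/P).
\]
By \eqref{eq.trivial}, for all $g\in G_B$, $\ga\in\Ga$ and $q\in Q$,
\begin{equation}\label{eq.F}
F(\ga g)=F(g),\qquad F(gq)=\ell(q)^{-1}\star F(g).
\end{equation}
Finiteness of $\bms$ extends the second rule to the opposite parabolic subgroup.

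\begin{lem}\label{lem.hopf}
There is a Borel set $Y\subset\F^{(2)}$, with $\nu\otimes\nu'$-null complement in $\F^{(2)}$, that has the following property. Call $g\in G$ \emph{good} if $(g^+,g^-)\in Y$. Then good elements lie in $G_B$, and
\begin{equation}\label{eq.hopf}
F(gp)=\ell(p)^{-1}\star F(g)
\end{equation}
whenever $p\in P\cup P^-$ and both $g$ and $gp$ are good.
\end{lem}
\begin{proof}
By \eqref{eq.F}, only $p\in P^-$ needs attention, and we may view $F$ as a map on $\Ga\ba G_B$. Choose $a\in\exp(\ker\al)$ with $\beta(\log a)<0$ for all simple roots $\beta\ne\al$. Then $a^{-k}pa^k\to\ell(p)$ as $k\to+\infty$, and $F(xa)=F(x)$ by \eqref{eq.trivial}.

By Lusin's theorem, there are compact sets $C_1\subset C_2\subset\cdots\subset\Ga\ba G_B$ with $\bms(C_j)\to1$ such that each $F|_{C_j}$ is continuous. By Birkhoff's theorem, the frequency
\[
\phi_j(x)=\lim_{n\to\infty}\tfrac1n\,\#\{0\le k<n:xa^k\in C_j\}
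\]
exists almost everywhere, and its integral is $\bms(C_j)$. Since $\phi_j$ increases with $j$, the Borel set $X=\{x\in\Ga\ba G_B:\phi_j(x)\to1\}$ is conull.

Suppose that $x$ and $xp$ lie in $X$. Choose $j$ with $\phi_j(x)>\frac12$ and $\phi_j(xp)>\frac12$. Then $xa^k$ and $xpa^k$ both lie in $C_j$ for infinitely many $k$. Along a subsequence of these, $xa^k$ converges to some $x_0\in C_j$, and so $xpa^k\to x_0\ell(p)\in C_j$. Continuity on $C_j$ and \eqref{eq.F} give
\[
F(xp)=F(x_0\ell(p))=\ell(p)^{-1}\star F(x_0)=\ell(p)^{-1}\star F(x).
\]

Let $Y\subset G/MA$ be the set of cosets that meet the preimage $\tilde X\subset G$ of $X$ in positive Haar measure. By \eqref{eq.bms} and Fubini's theorem, $Y$ is Borel and conull. If $g$ and $gp$ are good, then $gz$ and $gpz'$ lie in $\tilde X$ for some $z,z'\in MA$. Applying the last display to these two points, and using \eqref{eq.F} to remove $z$ and $z'$, we get \eqref{eq.hopf}.
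\end{proof}

\subsection*{Factors of rank one}
\begin{lem}\label{lem.one}
If $G_i$ has rank one, then $\nu$ is the product of its marginals on $\F_i$ and on $\prod_{j\ne i}\F_j$.
\end{lem}
\begin{proof}
Let $\al$ be the simple root of $G_i$. Then $G/Q=\prod_{j\ne i}\F_j$, and we regard each $\nu_y$ and each $F(g)$ as a measure on $\F_i$. With this identification, $F(g)=\pi_i(g)^{-1}\star\nu_{gQ}$. Also $\pi_i(\ell(p))=\pi_i(p)$ for $p\in P^-$. So \eqref{eq.hopf} says that $\nu_{gpQ}=\nu_{gQ}$ when $g$ and $gp$ are good. In other words, $\nu_{\pr(\xi_1)}=\nu_{\pr(\xi_2)}$ as soon as $(\xi_1,\eta)$ and $(\xi_2,\eta)$ lie in $Y$ for some $\eta$.

For any $\xi_1$ and $\xi_2$, the points opposite to both form a set of positive $\nu'$-measure, by Lemma \ref{lem.dense}. Hence, by Fubini's theorem, such an $\eta$ exists for $\nu\otimes\nu$-a.e.\ $(\xi_1,\xi_2)$. Thus $y\mapsto\nu_y$ is almost everywhere constant.
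\end{proof}

\subsection*{Factors of higher rank}
\begin{lem}\label{lem.two}
If $G_i$ has rank at least two, then $\nu$ is the product of the $K_i$-invariant probability measure on $\F_i$ and a measure on $\prod_{j\ne i}\F_j$.
\end{lem}
\begin{proof}
Let $\al$ be a simple root of $G_i$. We first show that $H$ fixes $F(g)$ for $\tm$-a.e.\ $g$. Consider the non-empty Zariski open set
\[
\mathcal U_g=\{(\xi,\eta)\in\F\times\F:\ (\xi,g^-),\ (g^+,\eta),\ (\xi,\eta)\in\F^{(2)}\}.
\]
By Fubini's theorem, $\tm$-a.e.\ $g$ is good and has the property that these three pairs lie in $Y$ for $\nu\otimes\nu'$-a.e.\ $(\xi,\eta)\in\mathcal U_g$. Fix such a $g$, and let $S$ be the stabilizer of $F(g)$ in $L$. It is closed, and it contains $Z$ by \eqref{eq.trivial}.

For $(\xi,\eta)\in\mathcal U_g$, write $\xi=(gn^-)^+$ and $\eta=(gn)^-$, and choose $h\in G$ with $(h^+,h^-)=(\xi,\eta)$. Then
\[
h=gn^-p=gnp^-\qquad\text{for some }p\in P,\ p^-\in P^-.
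\]
In particular $n^{-1}n^-=p^-p^{-1}$, so the coordinates $(n,n^-)$ identify $\mathcal U_g$ with a Zariski open subset of $\Om$. For almost every $(\xi,\eta)\in\mathcal U_g$, the elements $gn^-$, $gn$ and $h$ are good. Applying \eqref{eq.hopf} along the two paths from $g$ to $h$ gives
\[
\ell(p)^{-1}\ell(n^-)^{-1}\star F(g)=F(h)=\ell(p^-)^{-1}\ell(n)^{-1}\star F(g).
\]
Since $\ell(p^-)\ell(p)^{-1}=\ell(n^{-1}n^-)$, this means that $c(n,n^-)\in S$.

Let $\La$ and $\La'$ be given by Lemma \ref{lem.dense} for $\nu$ and $\nu'$, and let $E=\mathcal U_g\cap(\La\times\La')$. As $c$ is continuous and $S$ is closed, $c(E)\subset S$. The set $E$ is non-empty, and each of its non-empty relatively open subsets contains a product of two Zariski dense subsets of $\F$. Lemma \ref{lem.proj} therefore gives $H\subset S$, as claimed.

Because $H$ is normal in $L$, whether $H$ fixes $F(g)$ depends only on $gQ$, by \eqref{eq.F}. Every point of $\F$ is opposite to a set of positive $\nu'$-measure, so this holds for $\bar\nu$-a.e.\ coset. Write such a coset as $kQ$ with $k\in K$. Then $k^{-1}_*\nu_{kQ}=F(k)$ is the unique $(K\cap H)$-invariant probability measure on $Q/P$, which is the image of the Haar measure of $K\cap Q$. Let $\hat\nu$ be the right $M$-invariant measure on $K$ that projects to $\nu$. We have shown that $\hat\nu$ is an average of left translates of the Haar measure of $K\cap Q$. So $\hat\nu$ is right $(K\cap Q)$-invariant.

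Now let $\al$ run over the simple roots of $G_i$. Then $\hat\nu$ is right invariant under the group $K'$ generated by the subgroups $K\cap Q_\al$. Since $Q_\al=(K\cap Q_\al)P$, we have $PK'\subset K'P$, so $K'P$ is a group. It contains all these $Q_\al$, hence it contains $G_i$. Therefore $K_i\subset K\cap K'P=K'M=K'$. As $K_i$ is a direct factor of $K$, the measure $\hat\nu$ is the product of the Haar measure of $K_i$ and a measure on the other factors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.product}]
By Lemmas \ref{lem.one} and \ref{lem.two}, under $\nu$ each coordinate is independent of the tuple of all the others. So $\nu$ is the product of its marginals, and these are $K_i$-invariant on the factors of higher rank. The same applies to $\nu'$ by symmetry.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

We keep the assumptions of Section \ref{sec.erg} for now. The Gromov product is a sum over the simple factors. So Proposition \ref{prop.product} gives
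\[
\tm=\tm_1\otimes\cdots\otimes\tm_r,
\]
where $\tm_i\ne0$ is the measure on $G_i$ defined by \eqref{eq.bms} from $\nu_i$, $\nu_i'$ and the restriction $\psi_i$ of $\psi$ to $\mathfrak a\cap\Lie G_i$. For $I\subset\{1,\dots,r\}$, let $G_I$ and $\tm_I$ be the corresponding partial products, let $\pi_I:G\to G_I$ be the projection, and put $\Ga_I=\Ga\cap G_I$. Note that $\tm_I$ is left $\Ga_I$-invariant.

\begin{lem}\label{lem.split}
Let $\{1,\dots,r\}=I\sqcup J$. If $\pi_I(\Ga)$ is discrete, then $\Ga_I\times\Ga_J$ has finite index in $\Ga$.
\end{lem}
\begin{proof}
Take Borel fundamental domains $D_I\subset G_I$ for $\pi_I(\Ga)$ and $D_J\subset G_J$ for $\Ga_J$. Then $D_I\times D_J$ is a fundamental domain for $\Ga$, so $\tm_I(D_I)\,\tm_J(D_J)$ is finite and positive. Hence $\tm_J$ induces a finite measure on $\Ga_J\ba G_J$.

Let $R$ be the identity component of the closure of $\pi_J(\Ga)$. By Lemma \ref{lem.normal}, it is a product of simple factors of $G_J$. It is connected and normalizes the discrete group $\Ga_J$, so it centralizes $\Ga_J$. As $R$ has trivial center, $\Ga_J$ projects trivially to $R$. The projection $\Ga_J\ba G_J\to R$ then yields a finite non-zero measure on $R$ that is right invariant under $A\cap R$. If $R$ were non-trivial, a compact set of positive measure would have infinitely many disjoint translates under $A\cap R$. So $R$ is trivial, and $\pi_J(\Ga)$ is discrete.

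We may now exchange $I$ and $J$ in the first paragraph, and find that $\Ga_I\ba G_I$ also has finite measure. Thus $(\Ga_I\times\Ga_J)\ba G$ has finite measure. This measure equals $[\Ga:\Ga_I\times\Ga_J]\cdot\bms(\Ga\ba G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} and Corollary \ref{cor.main}]
First let $G$ be as in Section \ref{sec.erg}. For each $i$, consider the closed subgroup
\[
S_i=\{g\in G_i:\ g_*\tm_i\text{ is proportional to }\tm_i\}.
\]
It contains $\pi_i(\Ga)$, because $\tm$ is $\Ga$-invariant. By Lemma \ref{lem.normal}, it is either discrete or equal to $G_i$. In the second case $\tm_i$ is a Haar measure, since $G_i$ has no non-trivial characters. If $G_i$ has rank at least two, then $K_i\subset S_i$ by Proposition \ref{prop.product} and the $K$-invariance of $\mathcal G$, so we are in the second case.

Number the factors so that $S_i$ is discrete exactly for $1\le i\le q$. These factors have rank one. Let $G_0$ be the product of the others, and let $\tm_0$ be the product of their measures, which is a Haar measure on $G_0$. Put $\Ga_i=\Ga\cap G_i$ for $0\le i\le q$.

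For $1\le i\le q$, Lemma \ref{lem.split} with $I=\{i\}$ shows that $\{\ga\in\Ga:\pi_i(\ga)\in\Ga\}$ has finite index in $\Ga$. The intersection of these subgroups is $\Ga_0\times\Ga_1\times\cdots\times\Ga_q$, which therefore has finite index in $\Ga$. It follows that each $\Ga_i$ is Zariski dense in $G_i$, and that $\tm_i$ induces a finite measure on $\Ga_i\ba G_i$. For $i=0$, this says that $\Ga_0$ is a lattice. For $i\ge1$, equation \eqref{eq.conf} applied to $\ga\in\Ga_i$ shows that $\nu_i$ is $(\Ga_i,\psi_i)$-conformal. Likewise $\nu_i'$ is $(\Ga_i,\psi_i\circ\opp)$-conformal, so the induced measure is a BMS measure. This proves the theorem for such $G$. If no factor has rank one, then $q=0$ and $\tm$ is Haar, which is the corollary.

For general $G$, let $C$ be the largest compact normal subgroup. Then $C\subset M$, the group $G/C$ is as in Section \ref{sec.erg}, and the image of $\Ga$ in it is discrete and Zariski dense. Passing to $G/C$ changes none of $\F$, $\sigma$ and $\Ga\ba G/M$, so $\bms$ descends to a finite BMS measure. The corollary follows, because $\tm$ is $C$-invariant.

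In the theorem, $C$ is the finite center of $G$. Lift the factors found in $G/C$ to connected normal subgroups $G_i$ of $G$, and let $\Ga_i$ be the preimage in $G_i$ of the corresponding discrete group. Both $\Ga$ and $\Ga_0\Ga_1\cdots\Ga_q$ have finite index in $\Ga C$, which gives (1). Properties (2) and (3) are unaffected by finite central extensions.
\end{proof}

\end{document}
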